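\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\left( #1 \right)}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\av}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title[Weights for Schr\"odinger Riesz Transforms]{A Characterisation of the Weights for Schr\"odinger Riesz Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq 3$, $1<p<\infty$ and $L_V=-\Delta+V$ with $V\in RH_{d/2}$. We determine all weights $w$ for which the Riesz transforms $\nabla L_V^{-1/2}$ are bounded on $L^p(w)$. For $V\in RH_d$ they are the local Muckenhoupt weights whose averages over critical balls vary at an exponential rate strictly smaller than the decay rate of the fundamental solution. For rougher potentials a local trace inequality must be added. The same rate is shown to be the threshold for the heat maximal operator and the Riesz potentials. As a consequence, a conjecture of J.~Bailey is proved in full.

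The weight class is computed explicitly for constant potentials and for the harmonic oscillator. We also show that the heat maximal operator and the Riesz transforms have the same weights when $V$ is constant, but not for every $V\in RH_\infty$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For the Laplacian, one condition on the weight governs all of the standard operators. If $1<p<\infty$, the Riesz transforms $R_0$ are bounded on $L^p(w)$ exactly when $w\in A_p$, and the same is true of the Hardy--Littlewood operator $M$ and of the heat maximal operator (see \cite[Ch.~V]{Stein}). This article treats the corresponding problem for Schr\"odinger operators.

Let $d\geq 3$ and write $\av{f}_E$ for the average of $f$ over $E$. A potential $V\geq 0$, $V\not\equiv 0$, is in $RH_q$ if $\av{V^q}_B^{1/q}\leq C\av{V}_B$ for all balls $B\subset\R^d$. We always assume $V\in RH_{d/2}$. The operators attached to $L_V:=-\Delta+V$ that concern us are
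$$
R_V:=\nabla L_V^{-1/2},\quad R_V^*:=L_V^{-1/2}\nabla,\quad I_V^\alpha:=L_V^{-\alpha/2},\quad T_V^*f:=\sup_{t>0}e^{-tL_V}|f|,
$$
where $0<\alpha\leq 2$. Shen's critical radius function \cite{Shen95} and its Agmon distance are
$$
\rho(x):=\sup\Big\{r>0: r^{2-d}\int_{B(x,r)}V\leq 1\Big\},\qquad d_V(x,y):=\inf_\gamma\int_0^1\frac{|\gamma'(t)|}{\rho(\gamma(t))}\,dt,
$$
the infimum being over curves from $x$ to $y$. We write $B_x:=B(x,\rho(x))$, and $B_V(x,r)$ for balls in the metric $d_V$. A weight is a measurable function with $0<w<\infty$ almost everywhere, and $\sigma:=w^{-1/(p-1)}$. Boundedness of an operator refers to the norm inequality for bounded, compactly supported functions.

Bongioanni, Harboure and Salinas \cite{BHS} proved weighted estimates for these operators when the $A_p$ characteristic of $w$ on $B(x,r)$ grows polynomially in $r/\rho(x)$. They also introduced the class $A_p^{V,loc}$ of weights with $\av{w}_B^{1/p}\av{\sigma}_B^{1/p'}\leq C$ for all $B=B(x,r)$ with $r\leq\rho(x)$. Bailey \cite{Bailey} then allowed exponential growth. His class $S_{p,c}^V$ is defined by
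$$
\av{w}_{B_V(x,r)}^{1/p}\av{\sigma}_{B_V(x,r)}^{1/p'}\leq Ce^{cr}\qquad (x\in\R^d,\ r>0).
$$
His main theorem states that, for $V\in RH_d$ and $c$ sufficiently small, $R_V$ and $R_V^*$ are bounded on $L^p(w)$ for all $w\in S^V_{p,c}$. It has further parts for $I^\alpha_V$, and for $V\in RH_q$ with $d/2<q<d$ and a restricted range of $p$. For $T_V^*$ he used a smaller class $H^{V,m}_{p,c}$. He proposed the following.

\begin{conj}[{\cite[Conj.~1.1]{Bailey}}]\label{conj}
For $V\in RH_d$ there are $c_1,c_2>0$ such that
$$
S^V_{p,c_1}\subset\{w:\norm{R_V}_{L^p(w)}<\infty\}\subset S^V_{p,c_2},\qquad
S^V_{p,c_1}\subset\{w:\norm{T^*_V}_{L^p(w)}<\infty\}\subset S^V_{p,c_2}.
$$
\end{conj}

In \cite{Bailey} the first chain is verified for constant potentials, and the second for potentials bounded above and below. Since then, Dalmasso, Lezama and Toschi \cite{DLT,DLT2} have developed a theory of singular integrals with exponential decay for the classes $H^{V,m}_{p,c}$. Hyt\"onen, Yang, Yuan and Zhang \cite{HYYZ} have obtained quantitative matrix-weighted bounds for the Riesz transforms of $-\Delta+m^2$ when $m$ is large. For $R_V$, all of these are sufficient conditions.

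We prove the conjecture, and for $R_V$ we remove the gap between its two sides. The Agmon distance is too coarse for the second purpose, since it describes the decay of the fundamental solution $\Gamma_V$ only up to a constant in the exponent. We use instead the \emph{Green distance}
$$
g_V(x,y):=\log\frac{\Gamma_0(x,y)}{\Gamma_V(x,y)}\geq 0,\qquad g_V(x,x):=0.
$$
Distances of this kind are familiar in probability \cite{Sznitman,BB}; no triangle inequality will be needed here. Shen's two-sided estimate \cite[Thm.~0.8]{Shen99} says that, for some $\varepsilon_1,\varepsilon_2>0$ depending only on $d$ and the reverse H\"older constant of $V$,
\begin{equation}\label{eq:Shen}
\varepsilon_2\, d_V(x,y)-C\leq g_V(x,y)\leq\varepsilon_1\, d_V(x,y)+C.
\end{equation}

\begin{deff}
Let $1<p<\infty$ and $\theta>0$. The class $G^V_{p,\theta}$ consists of those $w\in A_p^{V,loc}$ for which
$$
\av{w}_{B_x}^{1/p}\av{\sigma}_{B_y}^{1/p'}\leq Ce^{\theta g_V(x,y)}\qquad\text{for all }x,y\in\R^d.
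$$
Set $G_p^V:=\bigcup_{\theta<1}G^V_{p,\theta}$.
\end{deff}

Let $Jf(x):=\int_{B_x}|x-y|^{1-d}f(y)\,dy$ be the local fractional integral of order one. Our main result is the following.

\begin{thm}\label{thm:Riesz}
Let $1<p<\infty$ and let $w$ be a weight.
\begin{enumerate}[(i)]
\item If $V\in RH_d$, then $R_V$ is bounded on $L^p(w)$ if and only if $w\in G_p^V$. The same holds for $R_V^*$.
\item If $V\in RH_{d/2}$, then $R_V$ is bounded on $L^p(w)$ if and only if $w\in G_p^V$ and
\begin{equation}\label{eq:trace}
\norm{JV\cdot Jf}_{L^p(w)}\leq C\norm{f}_{L^p(w)}\qquad\text{for all }f\geq 0.
\end{equation}
\end{enumerate}
\end{thm}

There is no restriction on $p$ in (ii), and the corresponding statement for $R_V^*$ follows by duality. The trace inequality \eqref{eq:trace} is a local two-weight estimate for a positive operator, of the type studied by Sawyer \cite{Sawyer}. For the remaining operators we find the exact exponential rate.

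\begin{thm}\label{thm:Heat}
Let $V\in RH_{d/2}$ and $1<p<\infty$.
\begin{enumerate}[(i)]
\item $T^*_V$ is bounded on $L^p(w)$ if $w\in G^V_{p,\theta}$ for some $\theta<1$, and only if $w\in G^V_{p,\theta}$ for every $\theta>1$.
\item Let $0<\alpha\leq 2$, $p<d/\alpha$ and $\frac1\nu=\frac1p-\frac\alpha d$. Then $I_V^\alpha$ is bounded from $L^p(w)$ to $L^\nu(w^{\nu/p})$ if $w^{\nu/p}\in G^V_{1+\nu/p',\theta}$ for some $\theta<\frac{d}{d-\alpha}$, and only if this membership holds for every $\theta>\frac{d}{d-\alpha}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:conj}
Conjecture \ref{conj} holds for any $c_1<2\varepsilon_2$ and $c_2>2\varepsilon_1$. Apart from the first inclusion for $R_V$, it holds for all $V\in RH_{d/2}$. Moreover, if $V\in RH_d$, then $R_V$ is bounded on $L^p(w)$ if and only if $T_V^*$ is bounded on $L^p(w^s)$ for some $s>1$.
\end{cor}

The weaker Conjecture 1.2 of \cite{Bailey} then follows from \cite[Prop.~3.2]{Bailey}. The classical theory suggests that $s=1$ should be admissible in the last assertion, so that $R_V$ and $T_V^*$ would have the same weights. This is false in general.

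\begin{thm}\label{thm:Endpoint}
Let $1<p<\infty$.
\begin{enumerate}[(i)]
\item If $V\equiv m^2$ with $m>0$, then $T_V^*$ is bounded on $L^p(w)$ if and only if $R_V$ is. This happens exactly when, for some $c<2$,
\begin{equation}\label{eq:const}
\av{w}_{B(x,r)}^{1/p}\av{\sigma}_{B(x,r)}^{1/p'}\leq Ce^{cmr}\qquad(x\in\R^d,\ r>0).
\end{equation}
\item There are a potential $V$, belonging to every $RH_q$, and a weight $w$ such that $T_V^*$ is bounded on $L^p(w)$ but $R_V$ is not.
\end{enumerate}
\end{thm}

For general $V$ we do not decide which weights exactly at the threshold are admissible for $T_V^*$ and $I_V^\alpha$. For the harmonic oscillator, $G_p^V$ is made explicit in Proposition \ref{prop:Hermite}.

Sufficiency is proved with the local--global decomposition of \cite{BHS,Bailey}. Most of the work is in the necessity, because the kernel of $R_V$ has no sign. We use the fact that, for $f\geq0$, the function $L_V^{-1/2}f$ is a subsolution away from the support of $f$. This transfers a bound for $R_V$ to the positive operator $\rho^{-1}L_V^{-1/2}$. We then show that a bound for the latter improves itself by an exponential factor, which gives the strict inequality $\theta<1$.

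\section{Critical Radius Function and Green Distance}

We abbreviate $L=L_V$, $g=g_V$ and
$$
\Lambda(x,y):=1+d_V(x,y).
$$
The constants implicit in $\lesssim$ and $\simeq$ may depend on the exponents, on $V$ and on $w$, but not on points, balls or test functions. The letter $N$ is a positive exponent that may change from line to line.

We first collect known facts. By Gehring's lemma $V\in RH_q$ for some $q>d/2$, and we fix $\delta\in(0,1)$ with $\delta\leq 2-d/q$. By \cite[\S1]{Shen95}, there is $k_0>0$ such that
\begin{equation}\label{eq:rho}
\Big(1+\frac{|x-y|}{\rho(x)}\Big)^{-k_0}\lesssim\frac{\rho(y)}{\rho(x)}\lesssim\Big(1+\frac{|x-y|}{\rho(x)}\Big)^{\frac{k_0}{k_0+1}}.
\end{equation}
Also, for each fixed $\beta\geq 1$,
\begin{equation}\label{eq:Morrey}
\int_{B_x}V=\rho(x)^{d-2},\qquad r^{2-d}\int_{B(x,r)}V\lesssim_\beta\Big(\frac r{\rho(x)}\Big)^\delta\quad(r\leq\beta\rho(x)).
\end{equation}
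By \cite[Lem.~2.2, 2.3]{Bailey}, $d_V(x,y)\simeq|x-y|/\rho(x)$ when $|x-y|\leq2\rho(x)$, and each of $\Lambda(x,y)$ and $1+|x-y|/\rho(x)$ is at most a constant times a power of the other. We will use without comment the consequence
$$
\frac{|x-y|}{\rho(x)}+\frac{\rho(x)}{\rho(y)}\lesssim\Lambda(x,y)^N\lesssim_\epsilon e^{\epsilon g(x,y)}\qquad(\epsilon>0).
$$

Fix a covering of $\R^d$ by balls $B_j=B(x_j,\rho_j)$, $\rho_j=\rho(x_j)$, such that the balls $\beta B_j$ have bounded overlap for each $\beta\geq1$ \cite[Prop.~2]{BHS}. A comparison of volumes shows that $\#\{j:d_V(x,x_j)\leq r\}\lesssim(1+r)^N$. Hence
\begin{equation}\label{eq:sum}
\sum_j\Lambda(x,x_j)^Ne^{-\epsilon g(x,x_j)}\lesssim_\epsilon 1\qquad(\epsilon>0).
\end{equation}

Because of \eqref{eq:Morrey}, Harnack's inequality \cite{CFG} holds uniformly below the critical scale. That is, if $r\leq\rho(x)$, $0\leq\lambda\leq\rho(x)^{-2}$ and $u>0$ is a weak solution of $(L+\lambda)u=0$ in $B(x,2r)$, then
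\begin{equation}\label{eq:Harnack}
\sup_{B(x,r)}u+r\av{|\nabla u|}_{B(x,r)}\lesssim\inf_{B(x,r)}u,
\end{equation}
where the gradient term comes from Caccioppoli's inequality.

Let $k_t$ and $k_t^0$ be the heat kernels of $L$ and $-\Delta$, so that $\Gamma_V=\int_0^\infty k_t\,dt$. By \cite[Prop.~2.16]{DZ} and \cite[Thm.~1]{Kurata} respectively, there are $c,\kappa_0>0$ with
\begin{gather}
0\leq k^0_t(x,y)-k_t(x,y)\lesssim t^{-d/2}\big(\sqrt t/\rho(x)\big)^\delta,\label{eq:DZ}\\
0\leq k_t(x,y)\lesssim t^{-d/2}\exp\big(-c(\sqrt t/\rho(x))^{\kappa_0}\big).\label{eq:Kurata}
\end{gather}
It follows that
\begin{equation}\label{eq:lower}
k_t(x,y)\gtrsim_\beta t^{-d/2}\qquad\text{if }|x-y|\leq\sqrt t\leq\beta\rho(x).
\end{equation}
Indeed, \eqref{eq:DZ} gives this for small $\beta$, and a fixed number of applications of the semigroup law gives the general case.

For $0<\alpha\leq2$ let $U_\alpha=c_\alpha\int_0^\infty t^{\alpha/2-1}k_t\,dt$ be the kernel of $I_V^\alpha$, and put $U_0:=\sup_tk_t$. The next lemma shows that all of these kernels decay at exactly the rate $e^{-g}$.

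\begin{lem}\label{lem:kernel}
Let $x\neq y$, $r:=\min(\rho(x),|x-y|)$ and $\Lambda=\Lambda(x,y)$.
\begin{enumerate}[(i)]
\item $|g(x,y)-g(x',y)|\lesssim1$ for $x'\in B_x$.
\item $\Gamma_V(x,y)\leq2\int_0^Tk_t(x,y)\,dt$ whenever $T\geq C\Lambda^N\rho(x)^2$.
\item $\Lambda^{-N}\rho(x)^{\alpha-d}e^{-g(x,y)}\lesssim U_\alpha(x,y)\lesssim r^{\alpha-d}e^{-g(x,y)}$ for $0\leq\alpha\leq2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $|x-y|\geq2\rho(x)$, apply Harnack's inequality to $\Gamma_V(\cdot,y)$ and $\Gamma_0(\cdot,y)$. Otherwise both terms are bounded, by \eqref{eq:Shen}.

(ii) For $T\geq\rho(x)^2$, \eqref{eq:Kurata} gives $\int_T^\infty k_t\,dt\lesssim\rho(x)^{2-d}\exp(-c(\sqrt T/\rho(x))^{\kappa_0})$. On the other hand, $\Gamma_V(x,y)\gtrsim\rho(x)^{2-d}e^{-C\Lambda}$ by \eqref{eq:Shen}.

(iii) Extended by zero to $t\leq0$, the function $k_t(\cdot,y)$ is a non-negative subsolution of the heat equation in $B(x,r)\times\R$. The parabolic mean value inequality and \eqref{eq:Harnack} give
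$$
k_t(x,y)\lesssim r^{-d-2}\int_{B(x,r/2)}\int_0^\infty k_s(z,y)\,ds\,dz\lesssim r^{-2}\Gamma_V(x,y).
$$
Splitting the integral that defines $U_\alpha$ at $t=r^2$, we obtain $U_\alpha\lesssim r^{\alpha-2}\Gamma_V$, and the upper bound follows. The lower bound follows from (ii), because $U_\alpha\gtrsim T^{\alpha/2-1}\int_0^Tk_t\,dt$.
\end{proof}

Finally, let $f$ be bounded with compact support and put $u=L^{-1/2}f$. Since $|u|\leq I_0^1|f|\in L^2$, the function $u$ lies in the form domain of $L$. We will use its standard extension to $\R^{d+1}$,
\begin{equation}\label{eq:ext}
\tilde u(x,s):=e^{-|s|\sqrt L}u(x)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}e^{-s^2/4t}\,e^{-tL}f(x)\,dt.
\end{equation}
It belongs to $H^1_{loc}$ and solves $\Delta_{x,s}\tilde u=V\tilde u$ away from $\operatorname{supp}f\times\{0\}$. By \eqref{eq:Morrey}, the measure $V\,dx\,ds$ gives mass $\lesssim t^{d-1}(t/\rho(x))^\delta$ to the ball of centre $(x,s)$ and radius $t\lesssim\rho(x)$. Consequently, the Newtonian potential in $\R^{d+1}$ of a bounded multiple of this measure, restricted to such a ball, is bounded and $\delta$-H\"older continuous, with scale-invariant bounds.

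\section{The Adapted Weight Classes}

As $g$ is symmetric, $w\in G^V_{p,\theta}$ if and only if $\sigma\in G^V_{p',\theta}$. The local theory we need is contained in the following result.

\begin{lem}[{\cite[Lem.~1, Cor.~1]{BHS}}]\label{lem:local}
The class $A_p^{V,loc}$ is unchanged when $\rho$ is replaced by a constant multiple of itself. If $w\in A_p^{V,loc}$ and $\beta\geq1$, the restriction of $w$ to $\beta B_x$ extends to an $A_p$ weight whose characteristic is bounded independently of $x$.
\end{lem}

In particular, $w$ is doubling on $\beta B_x$, and $M$ and $R_0$ are bounded on $L^p(\beta B_x,w)$, uniformly in $x$. By \cite{MW}, $I_0^\alpha$ likewise maps $L^p(\beta B_x,w)$ to $L^\nu(\beta B_x,w^{\nu/p})$ when $w^{\nu/p}\in A^{V,loc}_{1+\nu/p'}$.

\begin{prop}\label{prop:compare}
Let $\varepsilon_1,\varepsilon_2$ be any constants for which \eqref{eq:Shen} holds. If $c_1<2\varepsilon_2\theta$ and $c_2>2\varepsilon_1\theta$, then $S^V_{p,c_1}\subset G^V_{p,\theta}\subset S^V_{p,c_2}$.
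\end{prop}

\begin{proof}
For $r\lesssim 1$, the ball $B_V(z,r)$ lies between two Euclidean balls centred at $z$ of radius comparable to $r\rho(z)$. By Lemma \ref{lem:local}, the part of the $S^V_{p,c}$ condition that concerns these balls is equivalent to $w\in A_p^{V,loc}$.

Let $w\in S^V_{p,c_1}$ and $x,y\in\R^d$. Taking $z$ halfway along an almost minimising curve, we have $B_x\cup B_y\subset B_V(z,r)$ with $r=\frac12d_V(x,y)+C$. Moreover $|B_V(z,r)|\lesssim\Lambda(x,y)^N\min(|B_x|,|B_y|)$. Therefore
$$
\av{w}_{B_x}^{1/p}\av{\sigma}_{B_y}^{1/p'}\lesssim\Lambda(x,y)^Ne^{c_1d_V(x,y)/2}\lesssim e^{\theta g(x,y)}.
$$

Now let $w\in G^V_{p,\theta}$ and $B=B_V(z,r)$ with $r\geq1$. The number of balls $B_j$ that meet $B$ is $\lesssim r^N$. Each of them has measure $\lesssim r^N|B|$, and their centres are within Agmon distance $2r+C$ of one another. Hence $w(B)^{1/p}\sigma(B)^{1/p'}\lesssim r^N|B|e^{2\varepsilon_1\theta r}\lesssim|B|e^{c_2r}$.
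\end{proof}

To treat both parts of Theorem \ref{thm:Heat} together, we allow $0\leq\alpha\leq2$ with $\frac1\nu=\frac1p-\frac\alpha d>0$, and set $W:=w^{\nu/p}$. Since $\frac1\nu+\frac1{p'}=\frac{d-\alpha}d$, the weight $W$ belongs to $G^V_{1+\nu/p',\,\theta d/(d-\alpha)}$ if and only if
\begin{equation}\label{eq:W}
W\in A^{V,loc}_{1+\nu/p'}\qquad\text{and}\qquad\av{W}_{B_x}^{1/\nu}\av{\sigma}_{B_y}^{1/p'}\lesssim e^{\theta g(x,y)}.
\end{equation}
The global part of every operator will be controlled by
$$
\mathcal Ef(x):=\rho(x)^{-d}\int_{\R^d}e^{-g(x,y)}|f(y)|\,dy.
$$

\begin{lem}\label{lem:Schur}
If \eqref{eq:W} holds with $\theta<1$, then $\sum_iW(B_i)\big(\rho_i^\alpha\mathcal Ef(x_i)\big)^\nu\lesssim\norm{f}^\nu_{L^p(w)}$.
\end{lem}

\begin{proof}
Lemma \ref{lem:kernel}(i), H\"older's inequality on each $B_j$, and \eqref{eq:W} give
$$
W(B_i)^{1/\nu}\rho_i^\alpha\mathcal Ef(x_i)\lesssim\sum_j(\rho_j/\rho_i)^{d/p'}e^{-(1-\theta)g(x_i,x_j)}\norm{f}_{L^p(B_j,w)}.
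$$
By \eqref{eq:sum}, the matrix on the right has bounded row and column sums. It is therefore bounded on $\ell^p$, and $\ell^p\subset\ell^\nu$.
\end{proof}

\section{Sufficient Conditions}

In this section $f_j:=f\one_{4B_j}$.

\subsection{The Riesz Transforms}

Let $K_V$ and $K_0$ be the kernels of $R_V$ and $R_0$. Shen's kernel estimates (\cite[\S5]{Shen95}, \cite[\S7]{Shen99}; see also \cite[\S4.2]{Bailey}) show that, for $|x-y|\leq\beta\rho(x)$,
\begin{equation}\label{eq:diff}
|K_V(x,y)-K_0(x,y)|\lesssim_\beta\frac1{|x-y|^{d-1}}\int_{B(x,|x-y|)}\frac{V(z)\,dz}{|x-z|^{d-1}}+\frac{(|x-y|/\rho(x))^\delta}{|x-y|^d},
\end{equation}
and $R_V-R_0$ acts by integration against $K_V-K_0$.

\begin{prop}\label{prop:suff}
If $w\in G_p^V$ and \eqref{eq:trace} holds, then $R_V$ is bounded on $L^p(w)$.
\end{prop}

\begin{proof}
Let $x\in B_j$. By \eqref{eq:Morrey}, $\int_{\beta B_x}V(z)|x-z|^{1-d}dz\leq JV(x)+C_\beta\rho_j^{-1}$. Also $\av{|f|}_{4B_j}\lesssim\mathcal Ef(x_j)$. Thus \eqref{eq:diff} yields
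$$
|R_Vf_j(x)|\lesssim|R_0f_j(x)|+Mf_j(x)+JV(x)\big(J|f|(x)+\rho_j\mathcal Ef(x_j)\big).
$$

Next let $u=L^{-1/2}(f-f_j)$, and let $\tilde B\subset\R^{d+1}$ be the ball of centre $(x_j,0)$ and radius $2\rho_j$. By \eqref{eq:ext} and Lemma \ref{lem:kernel}, $\sup_{\tilde B}|\tilde u|\lesssim\rho_j\mathcal Ef(x_j)$. On $\tilde B$, write $\tilde u$ as the Newtonian potential of $-V\tilde u\one_{\tilde B}$ plus a harmonic function. Both summands are $\lesssim\sup_{\tilde B}|\tilde u|$. We differentiate in $x$ at $s=0$ and use $\int_\R(|x-z|^2+s^2)^{-d/2}ds\simeq|x-z|^{1-d}$. This gives, for almost every $x\in B_j$,
$$
|R_V(f-f_j)(x)|=|\nabla u(x)|\lesssim\big(1+\rho_jJV(x)\big)\mathcal Ef(x_j).
$$

Testing \eqref{eq:trace} on the indicator of a fixed dilate of $B_j$ shows that $\int_{B_j}(\rho_jJV)^pw\lesssim w(B_j)$. With Lemma \ref{lem:local}, we conclude that
$$
\int_{B_j}|R_Vf|^pw\lesssim\int_{4B_j}|f|^pw+\int_{B_j}(JV\cdot J|f|)^pw+w(B_j)\,\mathcal Ef(x_j)^p.
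$$
Now sum in $j$, using \eqref{eq:trace} and Lemma \ref{lem:Schur} with $\alpha=0$.
\end{proof}

\subsection{The Riesz Potentials and the Heat Maximal Operator}

Put $S_0:=T_V^*$, and $S_\alpha:=I_V^\alpha$ for $\alpha>0$. Let $S_\alpha^0$ denote $M$ if $\alpha=0$ and $I_0^\alpha$ otherwise.

\begin{prop}\label{prop:suff2}
If \eqref{eq:W} holds with $\theta<1$, then $S_\alpha$ is bounded from $L^p(w)$ to $L^\nu(W)$.
\end{prop}

\begin{proof}
By the bound $k_t\leq k_t^0$ and Lemma \ref{lem:kernel}, we have $|S_\alpha f|\lesssim S_\alpha^0|f_j|+\rho_j^\alpha\mathcal Ef(x_j)$ on $B_j$. Apply Lemmas \ref{lem:local} and \ref{lem:Schur} and sum in $j$, noting that $\nu\geq p$.
\end{proof}

\section{Necessary Conditions}

Our test functions will be built from $\sigma_n:=\min(\sigma,n)$, which satisfies $\sigma_n^pw\leq\sigma_n$.

\subsection{The Riesz Potentials and the Heat Maximal Operator}

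\begin{proof}[Proof of Theorem \ref{thm:Heat}]
In view of Proposition \ref{prop:suff2}, it remains to show that \eqref{eq:W} holds for every $\theta>1$ if $S_\alpha$ is bounded.

Let $B=B(x,r)$ with $r\leq\rho(x)$. Using \eqref{eq:lower} for $4r^2\leq t\leq8r^2$, we have $S_\alpha f\gtrsim r^\alpha\av{f}_B$ on $B$ for all $f\geq0$. Taking $f=\sigma_n\one_B$ and letting $n\to\infty$ gives $W\in A^{V,loc}_{1+\nu/p'}$.

Next let $f=\sigma_n\one_{B_y}$ and $T=C\Lambda(x,y)^N\rho(x)^2$ with $C$ large. By Lemma \ref{lem:kernel}(i) and (ii), on $B_x$ we have
$$
S_\alpha f\gtrsim T^{\alpha/2-1}\int_0^Te^{-tL}f\,dt\gtrsim\Lambda(x,y)^{-N}\rho(x)^{\alpha-d}e^{-g(x,y)}\sigma_n(B_y).
$$
Hence $\av{W}_{B_x}^{1/\nu}\av{\sigma}_{B_y}^{1/p'}\lesssim\Lambda(x,y)^Ne^{g(x,y)}$, which is enough.
\end{proof}

\subsection{The Local Muckenhoupt Condition}

For $V\in RH_d$ the next proposition is essentially \cite[Thm.~7.1]{Bailey}. For rougher $V$, the difference $K_V-K_0$ need not be pointwise small relative to $K_0$. We get around this by considering a quotient of two solutions.

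\begin{prop}\label{prop:loc}
If $R_V$ is bounded on $L^p(w)$, then $w\in A_p^{V,loc}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:local} it suffices to treat balls $B=B(x_0,r)$ with $r\leq\kappa\rho(x_0)$, where $\kappa$ is a small constant. After a translation and a dilation, $B=B(0,1)$ and $\rho(0)\geq1/\kappa$. Let
$$
B^\pm:=B(\pm5e_1,1),\qquad f_\pm:=\sigma_n\one_{B^\pm}/\sigma_n(B^\pm),\qquad u_\pm:=L^{-1/2}f_\pm.
$$
Let $\tilde u_\pm$ be the extensions \eqref{eq:ext}, and let
$$
\tilde u^0_\pm(x,s)=c_d\int(|x-y|^2+s^2)^{(1-d)/2}f_\pm(y)\,dy
$$
be their counterparts for $V=0$. Write $\Omega_t$ for the ball of radius $t$ about the origin of $\R^{d+1}$. On $\Omega_3$ we have $\tilde u_\pm^0\simeq1$ and $\pm\partial_1\tilde u^0_\pm\simeq1$. For $|x|<3$ and $y\in B^\pm$, the geometric mean of \eqref{eq:DZ} and the Gaussian bound gives
$$
(k^0_t-k_t)(x,y)\lesssim t^{-d/2}e^{-1/8t}(\kappa\sqrt t)^{\delta/2}.
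$$
Therefore
\begin{equation}\label{eq:close}
|\tilde u_\pm-\tilde u^0_\pm|\lesssim\kappa^{\delta/2}\qquad\text{on }\Omega_3.
\end{equation}

For small $\kappa$ it follows that $\tilde u_\pm\simeq1$ on $\Omega_3$. By the remarks after \eqref{eq:ext}, $\tilde u_\pm$ is uniformly bounded in $C^\delta(\Omega_{5/2})$. The quotient $v:=\tilde u_+/\tilde u_-$ is a weak solution of $\operatorname{div}(\tilde u_-^2\nabla v)=0$. Schauder's estimates \cite[\S8.11]{GT} thus bound it uniformly in $C^{1,\delta}(\Omega_2)$. The function $v^0:=\tilde u_+^0/\tilde u^0_-$ obeys the same bound, and $\partial_1v^0\gtrsim1$. By \eqref{eq:close} and interpolation, $\nabla(v-v^0)$ tends to zero uniformly on $\Omega_1$ as $\kappa\to0$. So $\partial_1(u_+/u_-)\gtrsim1$ on $B$ once $\kappa$ is small, and the quotient rule gives
$$
|\nabla u_+|+|\nabla u_-|\gtrsim1\qquad\text{almost everywhere on }B.
$$
Integrating $\partial_1u_\pm$ by parts against a fixed non-negative bump in $B$ and using \eqref{eq:close}, we also obtain $\int_B|\nabla u_\pm|\gtrsim1$ for each sign separately.

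By hypothesis, $\norm{\nabla u_\pm}_{L^p(w)}\lesssim\sigma_n(B^\pm)^{-1/p'}$. We combine this with the two lower bounds, using H\"older's inequality for the second, and let $n\to\infty$:
$$
w(B)^{1/p}\lesssim\sigma(B^+)^{-1/p'}+\sigma(B^-)^{-1/p'},\qquad\sigma(B^\pm)\lesssim\sigma(B).
$$
After decreasing $\kappa$, the second inequality also applies with $B^\pm$ in the role of $B$, and gives $\sigma(B)\lesssim\sigma(B^\pm)$. The first then shows that $w(B)^{1/p}\sigma(B)^{1/p'}\lesssim1$.
\end{proof}

\subsection{Reduction to a Positive Operator}

Define $Pf:=\rho^{-1}L^{-1/2}f$. By Lemma \ref{lem:kernel}(iii) and \eqref{eq:sum}, $P$ is bounded on $L^\infty$.

\begin{prop}\label{prop:P}
If $R_V$ is bounded on $L^p(w)$, then so is $P$.
\end{prop}

\begin{proof}
Let $f\geq0$ be bounded with compact support. Put $f_j=f\one_{2B_j}$, $f'=f-f_j$ and $u=L^{-1/2}f'\geq0$. Choose $\varphi\in C_c^\infty(2B_j)$ with $\varphi\geq\one_{B_j}$ and $|\nabla\varphi|\lesssim\rho_j^{-1}$. The Poisson semigroup preserves positivity and $f'\varphi=0$, so
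$$
\int\nabla u\cdot\nabla\varphi+\int Vu\varphi=\int f'\,L^{1/2}\varphi=\lim_{s\downarrow0}\frac1s\int f'\big(\varphi-e^{-s\sqrt L}\varphi\big)\leq0.
$$
Thus $\int_{B_j}Vu\lesssim\rho_j^{-1}\int_{2B_j}|\nabla u|$.

By the reverse H\"older inequality, the set $E=\{x\in B_j:V(x)\geq\frac12\av{V}_{B_j}\}$ has measure $\gtrsim|B_j|$. Since $\av{V}_{B_j}\simeq\rho_j^{-2}$, we get $\av{u}_E\lesssim\rho_j\av{|\nabla u|}_{2B_j}$. For almost every $x\in B_j$, the pointwise Poincar\'e inequality \cite[Lem.~7.16]{GT} gives
$$
|u(x)-\av{u}_E|\lesssim\int_{B_j}\frac{|\nabla u(y)|}{|x-y|^{d-1}}\,dy\lesssim\rho_jM(\one_{2B_j}|\nabla u|)(x).
$$
Now $\nabla u=R_Vf-R_Vf_j$, and $L^{-1/2}f_j\leq I_0^1f_j\lesssim\rho_jMf_j$ on $B_j$. Consequently
$$
Pf\lesssim M(\one_{2B_j}|R_Vf|)+M(\one_{2B_j}|R_Vf_j|)+Mf_j\qquad\text{on }B_j.
$$
By Proposition \ref{prop:loc}, Lemma \ref{lem:local} and the boundedness of $R_V$, it follows that $\int_{B_j}(Pf)^pw\lesssim\int_{2B_j}(|R_Vf|^p+f^p)w$. Summing in $j$ completes the proof.
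\end{proof}

\subsection{Self-Improvement}

The following mean value inequality is the source of the strict inequality $\theta<1$. Its point is that the constant is small.

\begin{lem}\label{lem:gain}
Let $\beta$ be sufficiently large and $r=\beta\rho(x)$. If $u>0$ is a weak solution of $Lu=0$ in $B(x,2r)$, then
$$
u(x)\leq C\beta^{-\frac1{2(k_0+1)}}\int_{B(x,2r)}U_1(x,z)\frac{u(z)}{\rho(z)}\,dz,
$$
where $C$ is independent of $\beta$, $x$ and $u$.
\end{lem}

\begin{proof}
Put $\bar\rho:=\sup_{B(x,2r)}\rho$ and $\lambda:=(r\bar\rho)^{-1}$. By \eqref{eq:rho}, $\bar\rho/r\lesssim\beta^{-1/(k_0+1)}$. Take a cut-off $\chi\in C_c^\infty(B(x,r))$ equal to one on $B(x,r/2)$, with $\chi+r|\nabla\chi|+r^2|\Delta\chi|\lesssim1$ and $\chi\geq0$. Then
$$
(L+\lambda)(\chi u)=(\lambda\chi-\Delta\chi)u-2\nabla\chi\cdot\nabla u,
$$
and $|\lambda\chi-\Delta\chi|\lesssim(r\rho)^{-1}\one_{B(x,r)}$. Hence
$$
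u(x)\lesssim\frac1r\int_{B(x,r)}\Gamma_{V+\lambda}(x,z)\frac{u(z)}{\rho(z)}\,dz+\frac1r\int_{r/2\leq|z-x|\leq r}\Gamma_{V+\lambda}(x,z)|\nabla u(z)|\,dz.
$$
If $\beta$ is large, every $B_j$ that meets the annulus satisfies $2B_j\subset B(x,2r)\setminus\{x\}$ and $\lambda\leq\rho_j^{-2}$. On such a ball, \eqref{eq:Harnack} applies both to $u$ and to $\Gamma_{V+\lambda}(x,\cdot)$, and it allows us to replace $|\nabla u|$ by $u/\rho$. So
$$
u(x)\lesssim\frac1r\int_{B(x,2r)}\Gamma_{V+\lambda}(x,z)\frac{u(z)}{\rho(z)}\,dz.
$$
Finally, $\Gamma_{V+\mu}$ decreases in $\mu$, so $U_1=\frac1\pi\int_0^\infty\mu^{-1/2}\Gamma_{V+\mu}\,d\mu\geq\frac2\pi\lambda^{1/2}\Gamma_{V+\lambda}$. As $r^{-1}\lambda^{-1/2}=(\bar\rho/r)^{1/2}$, the lemma follows.
\end{proof}

We now iterate this inequality, in the spirit of the hole-filling technique \cite{Widman}.

\begin{prop}\label{prop:open}
If $w\in A_p^{V,loc}$ and $P$ is bounded on $L^p(w)$, then $w\in G_p^V$.
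\end{prop}

\begin{proof}
Fix $\beta\geq1$ so large that the constant $\eta:=C\beta^{-1/(2k_0+2)}$ of Lemma \ref{lem:gain} satisfies $\eta\norm{P}\leq\frac12$, both on $L^p(w)$ and on $L^\infty$. Choose $D$ such that $2\beta B_x\subset B_V(x,D)$ for all $x$. For $y\in\R^d$ and $n\geq1$, set
$$
v:=\rho^{-1}\Gamma_V(\cdot,y),\qquad v_n:=v\one_{\{d_V(\cdot,y)\geq nD\}}.
$$
Lemma \ref{lem:gain}, applied to $\Gamma_V(\cdot,y)$ at points with $d_V(x,y)\geq(n+1)D$, says that
\begin{equation}\label{eq:iterate}
v_{n+1}\leq\eta Pv_n\qquad(n\geq1).
\end{equation}

We have $v_1\lesssim\rho(y)^{1-d}$, and $v_*:=v_1-v_2$ is supported in a fixed dilate of $B_y$. Local doubling gives $\norm{v_*}_{L^p(w)}\lesssim\rho(y)^{1-d}w(B_y)^{1/p}$. By \eqref{eq:iterate}, $v_1\leq v_*+\eta Pv_1$. Iterating, and noting that $(\eta P)^kv_1\to0$ uniformly, we obtain $v_1\leq\sum_{k\geq0}(\eta P)^kv_*$. Thus $\norm{v_1}_{L^p(w)}\leq2\norm{v_*}_{L^p(w)}$, and \eqref{eq:iterate} yields
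$$
\norm{v_n}_{L^p(w)}\lesssim2^{-n}\rho(y)^{1-d}w(B_y)^{1/p}.
$$

Suppose that $(n+1)D\leq d_V(x,y)<(n+2)D$ with $n\geq1$. Then $v_n=v\simeq v(x)$ on $B_x$ by \eqref{eq:Harnack}, so $v(x)w(B_x)^{1/p}\lesssim\norm{v_n}_{L^p(w)}$. Since $\av{\sigma}_{B_y}^{1/p'}\simeq\av{w}_{B_y}^{-1/p}$, this becomes
$$
e^{-g(x,y)}\av{w}_{B_x}^{1/p}\av{\sigma}_{B_y}^{1/p'}\lesssim\Lambda(x,y)^N2^{-d_V(x,y)/D}.
$$
The same estimate holds for $d_V(x,y)<2D$ by Lemma \ref{lem:local}. By \eqref{eq:Shen}, the right-hand side is $\lesssim e^{-\epsilon g(x,y)}$ for some $\epsilon\in(0,1)$. Hence $w\in G^V_{p,1-\epsilon}$.
\end{proof}

\subsection{The Trace Inequality}

\begin{prop}\label{prop:trace}
If $R_V$ is bounded on $L^p(w)$, then \eqref{eq:trace} holds.
\end{prop}

\begin{proof}
Write $H=\sqrt L$ and $H_0=\sqrt{-\Delta}$. Let $f\geq0$ be bounded with compact support, and put $u=H^{-1}f$ and $u_s=e^{-sH}u$. We claim that
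\begin{equation}\label{eq:identity}
f-H_0u=\int_0^\infty e^{-sH_0}(Vu_s)\,ds.
\end{equation}
To see this, take $0\leq\psi\in C_c^\infty$, and set $\psi_s=e^{-sH_0}\psi$ and $\Phi(s)=\int(\psi_sHu_s-u_sH_0\psi_s)$. Then $\Phi(0)=\int(f-H_0u)\psi$ and $\Phi(\infty)=0$. For $s>0$,
$$
\Phi'(s)=-\int\psi_sLu_s-\int u_s\Delta\psi_s=-\int Vu_s\psi_s,
$$
where the last step is justified by cutting off $\psi_s$ and using monotone convergence. Integration in $s$ proves \eqref{eq:identity}.

Let $y\in B_x$, $R=|x-y|$, $|z-x|\leq R$ and $|z-x|\leq s\leq2|z-x|$. The kernel of $e^{-sH_0}$ at $(x,z)$ is $\gtrsim|x-z|^{-d}$. The kernel of $f\mapsto u_s$ at $(z,y)$ is $\gtrsim R^{1-d}$, by \eqref{eq:ext} and \eqref{eq:lower} with $4R^2\leq t\leq8R^2$. So \eqref{eq:identity} implies that
$$
(f-H_0u)(x)\gtrsim Qf(x):=\int_{B_x}\frac{f(y)}{|x-y|^{d-1}}\int_{B(x,|x-y|)}\frac{V(z)}{|x-z|^{d-1}}\,dz\,dy.
$$
Since $\delta<1$, \eqref{eq:Morrey} gives $\int_{B_x\setminus B(x,R)}V(z)|x-z|^{1-d}dz\lesssim R^{-1}(R/\rho(x))^\delta$. Therefore
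\begin{equation}\label{eq:Q}
JV\cdot Jf\lesssim Qf+Mf\lesssim|H_0u|+Mf.
\end{equation}

Now let $B^*$ be a fixed dilate of $B_j$ that contains $B_x$ for all $x\in B_j$. To estimate $Jf$ on $B_j$, we may suppose that $f$ is supported in $B^*$. Take $\varphi\in C_c^\infty(3B^*)$ with $0\leq\varphi\leq1$, $\varphi=1$ on $2B^*$ and $|\nabla\varphi|\lesssim\rho_j^{-1}$. As $H_0=-R_0\cdot\nabla$, Lemma \ref{lem:local} and Propositions \ref{prop:loc} and \ref{prop:P} give
$$
\norm{H_0(\varphi u)}_{L^p(B_j,w)}\lesssim\norm{\nabla(\varphi u)}_{L^p(w)}\lesssim\norm{R_Vf}_{L^p(w)}+\norm{Pf}_{L^p(w)}\lesssim\norm{f}_{L^p(w)}.
$$
For $x\in B_j$ we also have
$$
|H_0((1-\varphi)u)(x)|\lesssim\int_{(2B^*)^c}\frac{I_0^1f(z)}{|x-z|^{d+1}}\,dz\lesssim\rho_j^{-d}\int f\lesssim Mf(x).
$$
With \eqref{eq:Q}, this shows that $\norm{JV\cdot Jf}_{L^p(B_j,w)}\lesssim\norm{f}_{L^p(B^*,w)}$. Sum the $p$-th powers over $j$.
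\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Riesz}]
Part (ii) is the combination of Propositions \ref{prop:suff} and \ref{prop:loc}--\ref{prop:trace}. If $V\in RH_d$, then $V\in RH_q$ for some $q>d$, and H\"older's inequality gives $JV\lesssim\rho^{-1}$. On $B_j$ we have $\rho^{-1}Jf\lesssim M(f\one_{\beta B_j})$ for a fixed $\beta$. So \eqref{eq:trace} holds for every $w\in A_p^{V,loc}$, which proves (i) for $R_V$. Finally, $R_V^*$ is bounded on $L^p(w)$ if and only if $R_V$ is bounded on $L^{p'}(\sigma)$, and $\sigma\in G^V_{p'}$ if and only if $w\in G_p^V$.
\end{proof}

\begin{rmk}
Let $V\in RH_q$ with $d/2<q<d$, let $\frac1s=\frac1q-\frac1d$, and let $1<p<s$. The proof of \cite[Thm.~3]{BHS} bounds the adjoint of $Q$ when $\sigma\in A^{V,loc}_{p'/s'}$, and \eqref{eq:trace} then follows from \eqref{eq:Q}. So the hypothesis $\sigma\in S^V_{p'/s',c}$ of \cite[Thm.~1.1(ii)]{Bailey} is needed only at the local scale.
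\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
If $c_1<2\varepsilon_2$ and $c_2>2\varepsilon_1$, Proposition \ref{prop:compare} provides $\theta_1<1<\theta_2$ with $S^V_{p,c_1}\subset G^V_{p,\theta_1}$ and $G^V_{p,\theta_2}\subset S^V_{p,c_2}$. The assertions about the conjecture now follow from Theorems \ref{thm:Riesz} and \ref{thm:Heat}.

If $w\in G^V_{p,\theta}$ with $\theta<1$, then Lemma \ref{lem:local} and the reverse H\"older inequalities for $w$ and $\sigma$ give $w^s\in G^V_{p,s\theta}\subset G^V_p$ for $s>1$ close to one. Conversely, if $T_V^*$ is bounded on $L^p(w^s)$, then $w^s\in G^V_{p,\theta}$ for some $\theta\in(1,s)$. Jensen's inequality gives $w\in G^V_{p,\theta/s}\subset G_p^V$.
\end{proof}

\section{Examples}

\subsection{Constant Potentials}

\begin{proof}[Proof of Theorem \ref{thm:Endpoint}(i)]
By scaling, we may take $V\equiv1$. The asymptotics of the Bessel kernel give $g(x,y)=|x-y|+O(\log(2+|x-y|))$. Since $d_V=|x-y|/\rho$ with $\rho$ constant, \eqref{eq:Shen} holds whenever $\varepsilon_2<\rho<\varepsilon_1$. Proposition \ref{prop:compare} then identifies $G_p^V$ with the class \eqref{eq:const}. It remains to prove that $w\in G^V_p$ if $T_V^*$ is bounded on $L^p(w)$. We know from Theorem \ref{thm:Heat} that $w\in A_p^{V,loc}$.

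Fix $y\in\R^d$ and a large integer $l$. Put
$$
u(z)=e^{-|z-y|},\qquad E_k=\{z:kl\leq|z-y|<(k+1)l\},\qquad b_k=\int_{E_k}u^pw.
$$
Let $k\geq l$, and let $x\in E_n$ with $k+l\leq n\leq k+3l$. Set $e=(x-y)/|x-y|$, $a=(k+\frac12)l\geq l^2$ and $t=\frac12(|x-y|-a)\simeq l^2$. If $|\zeta|<l/2$, then $z=y+ae+\zeta$ lies in $E_k$, and
$$
t+\frac{|x-z|^2}{4t}+|z-y|\leq\Big(2t-e\cdot\zeta+\frac{|\zeta|^2}{4t}\Big)+\Big(a+e\cdot\zeta+\frac{|\zeta|^2}{2a}\Big)\leq|x-y|+C.
$$
Integrating in $\zeta$ gives $T_V^*(u\one_{E_k})(x)\gtrsim u(x)$, uniformly in $l$. Hence $\sum_{n=k+l}^{k+3l}b_n\leq C_0b_k$, with $C_0$ independent of $l$, $k$ and $y$.

The block sums $\Sigma_j:=\sum_{jl\leq k<(j+1)l}b_k$ therefore satisfy $l\,\Sigma_{j+2}\leq C_0\Sigma_j$ for $j\geq1$. If we fix $l\geq2C_0$, they decay geometrically. By local doubling, $\Sigma_1+\Sigma_2\lesssim w(B_y)$, and so
$$
e^{-p|x-y|}w(B_x)\lesssim e^{-\epsilon|x-y|}w(B_y)
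$$
for some $\epsilon>0$ and all $x$. This means that $w\in G_p^V$.
\end{proof}

\subsection{The Harmonic Oscillator}

Let $V(x)=|x|^2$, so that $\rho(x)\simeq(1+|x|)^{-1}$. Define
$$
\mathfrak a(x,y):=\begin{cases}\frac12|x-y||x+y|&\text{if }x\cdot y\geq0,\\[2pt] \frac12(|x|^2+|y|^2)&\text{if }x\cdot y<0.\end{cases}
$$

\begin{prop}\label{prop:Hermite}
For $V(x)=|x|^2$, the operator $R_V$ is bounded on $L^p(w)$ if and only if $w\in A_p^{V,loc}$ and $\av{w}_{B_x}^{1/p}\av{\sigma}_{B_y}^{1/p'}\lesssim e^{\theta\mathfrak a(x,y)}$ for some $\theta<1$. In particular, it is bounded on $L^p(e^{\gamma|x|^2})$ if and only if $|\gamma|<p/2$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:Riesz}, the first assertion follows once we show that $g=\mathfrak a+O(\log(2+\mathfrak a))$. As $\mathfrak a\simeq|x-y|(|x|+|y|)$, both $g$ and $\mathfrak a$ are bounded when $|x-y|\leq\rho(x)$. Assume $|x-y|>\rho(x)$, so that $\mathfrak a\gtrsim1$. With $\tau=\tanh t$, Mehler's formula reads
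$$
k_t(x,y)=\Big(\frac{1-\tau^2}{4\pi\tau}\Big)^{d/2}e^{-\Phi(\tau)},\qquad\Phi(\tau)=\frac{|x-y|^2}{4\tau}+\frac{\tau|x+y|^2}4.
$$
The minimum of $\Phi$ on $(0,1]$ is $\mathfrak a$, attained at some $\tau_*$ with $|x-y|^2/\tau_*\geq2\mathfrak a$. Hence $|x-y|^dk_t\lesssim\Phi^{d/2}e^{-\Phi}\lesssim(1+\mathfrak a)^{d/2}e^{-\mathfrak a}$ for all $t$. For $\tau=\tau_*(1+\mathfrak a)/(2+\mathfrak a)$ we have $\Phi(\tau)\leq\mathfrak a+1$ and $1-\tau^2\geq(2+\mathfrak a)^{-1}$, so $|x-y|^dk_t\gtrsim e^{-\mathfrak a}$. Comparison with Lemma \ref{lem:kernel}(iii) for $\alpha=0$ proves the claim.

The weight $e^{\gamma|x|^2}$ is comparable to a constant on each $B_x$. Also $\big||x|^2-|y|^2\big|\leq2\mathfrak a(x,y)$, with equality when $y=0$. This gives the second assertion.
\end{proof}

\subsection{A Potential That Separates $T^*_V$ from $R_V$}

The proof for constant potentials used the fact that heat arrives from a given distance at a well-defined time. To destroy this property, we build a one-dimensional potential for which the time taken to cross any interval is dominated by a single well.

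\begin{lem}\label{lem:seq}
There is a sequence $(\ell_k)_{k\in\Z}$ with $\ell_k\geq1$ and $\ell_{k+1}\simeq\ell_k$ such that, for every finite interval $I\subset\Z$,
\begin{equation}\label{eq:seq}
\sum_{k\in I}\ell_k\lesssim\#I\,\min_I\ell_k\qquad\text{and}\qquad\sum_{k\in I}\ell_k^2\lesssim\max_I\ell_k^2.
\end{equation}
\end{lem}

\begin{proof}
Let $a=\frac23$ and $b=\frac56$. A \emph{run} in a string of binary digits is a maximal block of positions $[j,n)$ on which the digits agree. Its \emph{value} is $\psi(j,n):=\max(an-bj,0)$, with $\psi(j,\infty):=0$. For a string $\omega$, let $\log_2\pi(\omega)$ be the sum of the values of its runs. Define $\ell_k:=\pi(\omega)$, where $\omega$ is the $2$-adic expansion of $k$. This expansion is eventually constant, so the sum is finite.

\textit{Finite strings.} Let $\mathcal W_m$ be the set of strings on $[0,m)$ with prescribed highest digit; $\mathcal W_0$ consists of the empty string. Since $\psi(j,n)\leq a(n-j)$ with equality for $j=0$, we have $\max_{\mathcal W_m}\pi=2^{am}$. Let $Z_m$ be the mean of $\pi$ over $\mathcal W_m$, and let $Y_m:=2^{-2am}\sum_{\mathcal W_m}\pi^2$. The highest run equals $[j,m)$ for a proportion at most $2^{1+j-m}$ of the strings, and then has value zero if $j\geq4m/5$. Removing it leaves an arbitrary element of $\mathcal W_j$. Therefore
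$$
Z_m\leq(1+C2^{-m/5})\max_{j<m}Z_j,\qquad Y_m\leq\sum_{j<m}\big(2^{-j/3}+2^{-4(m-j)/3}\big)Y_j.
$$
The first inequality shows that $Z_m\lesssim1$. Since $\sum_{i\geq1}2^{-4i/3}<\frac23$, the second shows that $\bar Y_m:=\max_{j\leq m}Y_j$ satisfies $\bar Y_m\leq3+3\sum_{j<m}2^{-j/3}\bar Y_j$. So $Y_m\lesssim1$ by Gronwall's inequality.

\textit{Dyadic blocks.} Let $I$ be a dyadic block of length $2^m$, so that the digits in positions $\geq m$ are fixed. The run through position $m$ is $[j,n)$, where $n\leq\infty$ depends only on $I$ and $0\leq j\leq m$. Let $F_j\subset I$ be the set of integers with a given $j$. The sets $F_m,\dots,F_0$ are consecutive intervals, ordered from one end of $I$ to the other, and $F_m$ is half of $I$ when $m\geq1$. On $F_j$ we have
$$
\ell_k=c_I2^{\psi(j,n)}\pi(\omega),
$$
where $\omega$ ranges over $\mathcal W_j$ and $c_I$ depends only on $I$.

\textit{The first inequality.} Put $\lambda_I:=c_I2^{\psi(m,n)}$. Since $0\leq\psi(j,n)-\psi(m,n)\leq b(m-j)$ and $b<1$,
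$$
\lambda_I\leq\min_I\ell_k,\qquad\sum_{I}\ell_k\leq\lambda_I\sum_{j\leq m}2^{b(m-j)}2^jZ_j\lesssim2^m\lambda_I.
$$
Note that $\lambda_I$ is the value of $\pi$ on the string of digits in positions $\geq m$. For adjacent blocks $I,I'$ of equal length, these strings are either both constant, or their runs differ only in that one run $[i,i')$ is split into $[i,i+1)$ and $[i+1,i')$. This changes $\log_2\pi$ by at most $2$, so $\lambda_I\simeq\lambda_{I'}$. The case $m=0$ gives $\ell_{k+1}\simeq\ell_k$. Any interval is covered by three consecutive dyadic blocks of comparable length, and the first inequality in \eqref{eq:seq} follows.

\textit{The second inequality.} Put $\mu_j:=\max_{F_j}\ell_k=c_I2^{\psi(j,n)+aj}$. The bound $Y_j\lesssim1$ gives $\sum_{F_j}\ell_k^2\lesssim\mu_j^2$. As a function of $j$, $\mu_j$ is geometric with ratio $2^a$, or is the maximum of two geometric sequences with ratios $2^a$ and $2^{a-b}$. Hence $\mu_j\simeq\mu_{j+1}$, and over any range of consecutive $j$ the sum of $\mu_j^2$ is comparable to its largest term.

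Let $I'$ be an initial or final segment of $I$ that contains at least half of $I$. It meets a consecutive range of the $F_j$. It contains at least one of those it meets, and all but at most one. So the second inequality in \eqref{eq:seq} holds for $I'$. Finally, every interval is a union of at most two such segments, as one sees by splitting $[k_1,k_2)$ at the point of $[k_1,k_2]$ divisible by the highest power of two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Endpoint}(ii)]
Divide $\R$ into consecutive intervals of lengths $\ell_k$, called cells. Let $r$ be the function equal to $\ell_k$ on the $k$-th cell, and set $V(x):=r(x_1)^{-2}$. On a union of consecutive cells indexed by $I$, the Cauchy--Schwarz inequality and \eqref{eq:seq} show that the average of $r^{-2}$ is
$$
\frac{\sum_I\ell_k^{-1}}{\sum_I\ell_k}\geq\Big(\frac{\#I}{\sum_I\ell_k}\Big)^2\gtrsim\max_I\ell_k^{-2}.
$$
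As neighbouring cells are comparable, $\sup r^{-2}\lesssim\av{r^{-2}}$ on every interval. So $V\in RH_\infty$, and hence $V$ belongs to every $RH_q$. Until Step 4 we work on $\R$ with $L_1:=-\frac{d^2}{dx^2}+r^{-2}$.

\textit{Step 1: the weight.} Let $\lambda=\mu+i\tau$, where either $0<\mu\leq\tau$ or $\lambda=0$, and put $\varrho:=\min(r,\tau^{-1/2})$. For a small constant $c_0$, the function $\varrho$ is comparable to $\varrho(x)$ on $I_x:=[x-c_0\varrho(x),x]$. Suppose that $(L_1+\lambda)u=0$ and that $|u|$ is positive and non-decreasing. Then $|u''|\lesssim\varrho(x)^{-2}|u(x)|$ on $I_x$, and Taylor's formula gives
\begin{equation}\label{eq:ode}
|u'|\lesssim|u|/\varrho,\qquad\text{and hence}\qquad|u|\simeq|u(x)|\ \text{ on }I_x.
\end{equation}

Let $h_+$ and $h_-$ be positive solutions of $L_1h=0$, increasing and decreasing respectively, with Wronskian one. By \eqref{eq:ode} and the inequality $h_+'(x)\geq\int_{I_x}r^{-2}h_+$, we have $h_+'/h_+\simeq1/r$. Symmetrically, $-h_-'/h_-\simeq1/r$. Thus $h_\pm\to0$ at $\mp\infty$, and $h_+h_-\simeq r\geq1$. Define
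$$
w:=h_+^{1-p}h_-.
$$
By Schur's test, an operator with a symmetric kernel $K\geq0$ such that $Kh_\pm\leq Ch_\pm$ has norm at most $C$ on $L^p(w)$. The maximum principle gives $e^{-tL_1}h_\pm\leq h_\pm$. So $e^{-tL_1}$ is a semigroup of positive contractions on $L^p(w)$. It is strongly continuous, because it is contractive and $e^{-tL_1}f\to f$ pointwise for $f\in C_c$.

\textit{Step 2: the resolvent kernel.} Now let $0<\mu\leq\tau$, and let $u\neq0$ be the solution of $(L_1+\lambda)u=0$ that lies in $H^1(-\infty,0)$. Then
$$
u'\bar u(x)=\int_{-\infty}^x\big(|u'|^2+(r^{-2}+\lambda)|u|^2\big).
$$
So $|u|$ is positive and increasing. By \eqref{eq:ode},
$$
\xi(x):=\operatorname{Im}\frac{u'(x)}{u(x)}=\frac{\tau}{|u(x)|^2}\int_{-\infty}^x|u|^2\gtrsim\tau\varrho(x).
$$
The modulus satisfies $|u|''=(r^{-2}+\mu+\xi^2)|u|$, and therefore $(|u|'h_+-|u|h_+')'\geq\xi^2|u|h_+$. The bracket vanishes at $-\infty$. Integrating, and keeping only the contribution of $I_x$, we get
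$$
\frac{|u|'}{|u|}\geq\frac{h_+'}{h_+}+c\,\tau^2\varrho^3\gtrsim\frac1\varrho.
$$
The solution that decays at $+\infty$ satisfies the mirror image of this estimate.

Let $\gamma(x,y)$ be the kernel of $(L_1+\lambda)^{-1}$. On the diagonal it is the reciprocal of the difference of the logarithmic derivatives of these two solutions, so $|\gamma(y,y)|\lesssim\varrho(y)$. For $x<y$ we have $\gamma(x,y)=\gamma(y,y)u(x)/u(y)$, and similarly for $x>y$. Using the monotonicity of $h_\pm$, we conclude that for both signs and all $x,y$,
\begin{equation}\label{eq:gamma}
|\gamma(x,y)|\lesssim\varrho(y)\frac{h_\pm(x)}{h_\pm(y)}\exp\Big(-c\Big|\int_x^y\tau^2\varrho^3\Big|\Big).
\end{equation}

\textit{Step 3: analyticity.} Call a cell large if $\tau\ell_k^2\geq1$, and small otherwise. On a large cell $\tau\varrho=\tau^2\varrho^3$, and the integral of this function over the cell is at least one. Over any string of consecutive small cells, $\int\tau\varrho=\tau\sum\ell_k^2\lesssim1$ by \eqref{eq:seq}. Hence
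$$
\int_I\tau\varrho\lesssim1+\int_I\tau^2\varrho^3\qquad\text{for every interval }I\subset\R.
$$
Inserting this in \eqref{eq:gamma} gives
$$
\int|\gamma(x,y)|h_\pm(y)\,dy\lesssim h_\pm(x)\int\varrho(y)\exp\Big(-c'\Big|\int_x^y\tau\varrho\Big|\Big)dy\lesssim\frac{h_\pm(x)}\tau.
$$
By Schur's test, $\norm{(L_1+\lambda)^{-1}}_{L^p(w)}\lesssim1/|\lambda|$. The same bound holds for $\tau\leq-\mu$ by conjugation, and for $|\tau|\leq\mu$ by contractivity. So $e^{-tL_1}$ is a bounded analytic semigroup on $L^p(w)$.

Le Merdy and Xu \cite{LMX} proved that every bounded analytic semigroup $(T_t)$ of positive contractions on an $L^p$-space, $1<p<\infty$, satisfies $\norm{\sup_t|T_tf|}_p\lesssim\norm{f}_p$. Thus the maximal operator of $e^{-tL_1}$ is bounded on $L^p(w)$.

\textit{Step 4: conclusion.} Regard $w$ and $h_\pm$ as functions of $x_1$ on $\R^d$. The semigroup $e^{-tL}$ is the tensor product of $e^{-tL_1}$ with the heat semigroup of $\R^{d-1}$. So $T_V^*$ is dominated by the composition of their maximal operators, and is bounded on $L^p(w)$.

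Suppose that $R_V$ were bounded too. Then $w\in G^V_{p,\theta}$ for some $\theta<1$, by Theorem \ref{thm:Riesz}. Since $Lh_\pm=0$, Harnack's inequality shows that $w\simeq w(y)$ on $B_y$. Hence $w(y)^{-1/p}\lesssim e^{\theta g(0,y)}$, and so
$$
\Gamma_V(0,y)\,w(y_1)^{-1/p}\lesssim|y|^{2-d}e^{-(1-\theta)g(0,y)}.
$$
Fix $y_1>0$ and integrate in $(y_2,\dots,y_d)$. The integral of $\Gamma_V(0,y)$ is the Green function $h_+(0)h_-(y_1)$ of $L_1$. The left-hand side therefore becomes $h_+(0)(h_+h_-)(y_1)^{1/p'}\gtrsim1$. The right-hand side tends to zero as $y_1\to\infty$, because $g(0,y)$ grows at least like a positive power of $|y|$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bailey} J.~Bailey, \emph{Weights of exponential growth and decay for Schr\"odinger-type operators}, J. Funct. Anal. 281 (2021), 108996. Numbering refers to arXiv:2002.01026.

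\bibitem{BB} S.~Blach\`ere and S.~Brofferio, \emph{Internal diffusion limited aggregation on discrete groups having exponential growth}, Probab. Theory Related Fields 137 (2007), 323--343.

\bibitem{BHS} B.~Bongioanni, E.~Harboure and O.~Salinas, \emph{Classes of weights related to Schr\"odinger operators}, J. Math. Anal. Appl. 373 (2011), 563--579.

\bibitem{CFG} F.~Chiarenza, E.~Fabes and N.~Garofalo, \emph{Harnack's inequality for Schr\"odinger operators and the continuity of solutions}, Proc. Amer. Math. Soc. 98 (1986), 415--425.

\bibitem{DLT} E.~Dalmasso, G.~R.~Lezama and M.~Toschi, \emph{Weighted estimates for Schr\"odinger--Calder\'on--Zygmund operators with exponential decay}, arXiv:2412.08566.

\bibitem{DLT2} E.~Dalmasso, G.~R.~Lezama and M.~Toschi, \emph{A $T1$ criterion for Schr\"odinger--Calder\'on--Zygmund operators with exponential decay}, arXiv:2607.02705.

\bibitem{DZ} J.~Dziuba\'nski and J.~Zienkiewicz, \emph{$H^p$ spaces for Schr\"odinger operators}, Banach Center Publ. 56 (2002), 45--53.

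\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HYYZ} T.~Hyt\"onen, D.~Yang, W.~Yuan and M.~Zhang, \emph{Local matrix Muckenhoupt weights and quantitative weighted inequalities achieving global best known exponents}, arXiv:2609.19597.

\bibitem{Kurata} K.~Kurata, \emph{An estimate on the heat kernel of magnetic Schr\"odinger operators and uniformly elliptic operators with non-negative potentials}, J. London Math. Soc. 62 (2000), 885--903.

\bibitem{LMX} C.~Le~Merdy and Q.~Xu, \emph{Maximal theorems and square functions for analytic operators on $L^p$-spaces}, J. London Math. Soc. 86 (2012), 343--365.

\bibitem{MW} B.~Muckenhoupt and R.~Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. 192 (1974), 261--274.

\bibitem{Sawyer} E.~Sawyer, \emph{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. 308 (1988), 533--545.

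\bibitem{Shen95} Z.~Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier 45 (1995), 513--546.

\bibitem{Shen99} Z.~Shen, \emph{On fundamental solutions of generalized Schr\"odinger operators}, J. Funct. Anal. 167 (1999), 521--564.

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Sznitman} A.-S.~Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, 1998.

\bibitem{Widman} K.-O.~Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
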